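# Proof of long-range order in the steady state of a two-temperature XY model in one and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact steady state of the nearest-neighbor XY ferromagnet on the triangular lattice when spins are exchanged along zigzag chains whose two bond directions are coupled to different heat baths. The steady state is a Gibbs distribution with an infinite-range interaction proportional to the difference of the inverse temperatures. We prove that it has long-range order for any two unequal temperatures, however high, and we obtain the limiting spin correlation function explicitly. The order persists on a strip of fixed width. Thus both the Mermin–Wagner theorem and the Landau–Peierls argument fail for a two-temperature XY model with local interactions and local dynamics.

---

Thermal fluctuations are most destructive in low dimensions. For *equilibrium* systems with finite-range interactions, the Landau–Peierls (LP) argument [1] excludes long-range order in $d=1$, and the Mermin–Wagner (MW) theorem [2] excludes the breaking of a continuous symmetry in $d\le2$. One may ask whether these restrictions survive when a system is held between two heat baths, provided that its dynamics is also local.

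Bassler and Rácz [3] gave evidence that they do not. They simulated XY spins on a square lattice, with horizontal and vertical Kawasaki exchanges at different temperatures, and saw a transition to a macroscopic spin wave. Building on Ref. [4], they attributed it to effective dipolar forces, by an argument which they noted was not rigorous. Further simulations mapped out the phase diagram [5]. To our knowledge, order has not been proved in any two-temperature XY model.

Other nonequilibrium routes to order have since been studied by simulation and field theory, among them flocking [6], shear [7], non-Markovian dissipation [8] and conserved noise [9]. Such evidence needs care: in the XY model with conserved noise, the order predicted by spin-wave theory is destroyed by rare phase slips [10]. Exact results exist for particles with discrete labels. The ABC model [11] and the sedimentation model of Lahiri, Barma and Ramaswamy [12] have biased local rates which, at special densities, obey detailed balance with respect to a long-range Hamiltonian. Both phase separate in $d=1$, and we borrow their mechanism. In contrast, the exactly solved Ising chain with spin flips at alternating temperatures remains disordered [13].

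Here we show that the mechanism of Refs. [11,12] can arise in an ordinary XY ferromagnet from a temperature difference alone, with no imposed bias. This turns the main conclusion of Ref. [3] into a theorem, and strengthens it in two ways: no threshold in temperature is needed, and order occurs in $d=1$ as well. Our model differs from that of Ref. [3] in the lattice and in the set of bonds that carry exchanges.

The model consists of unit spins $\sigma_i$ on the triangular lattice, with
$$H=-J\sum_{\langle ij\rangle}\sigma_i\cdot\sigma_j,\qquad J>0,$$
where the sum runs over all nearest-neighbor pairs. We treat spins as complex numbers, so that $\sigma\cdot\sigma'=\mathrm{Re}\,\bar\sigma\sigma'$. Let $\mathbf a,\mathbf b$ be primitive vectors at $60^\circ$, and give the label $(x,y)$ to the site
$$\lceil x/2\rceil\,\mathbf a+\lfloor x/2\rfloor\,\mathbf b+y\,(\mathbf b-\mathbf a).$$
The sites with fixed $y$ form a zigzag chain. Its bond $(x,x+1)$ is parallel to $\mathbf a$ for even $x$ (an $a$-bond) and to $\mathbf b$ for odd $x$ (a $b$-bond). The six neighbors of $(x,y)$ are $(x\pm1,y)$, $(x,y\pm1)$, and either $(x\pm1,y+1)$ if $x$ is even or $(x\pm1,y-1)$ if $x$ is odd.

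The spins on each $a$-bond are exchanged at the Metropolis rate $\min(1,e^{-\beta_a\Delta H/J})$, and those on each $b$-bond at the rate $\min(1,e^{-\beta_b\Delta H/J})$. There are no other moves. Here $\beta_{a,b}=J/T_{a,b}$ are finite and nonnegative. The reflection $x\to-x$ interchanges the two kinds of bond, so we take
$$\varepsilon=\beta_a-\beta_b>0 .$$
The case $\beta_b=0$, analogous to the one simulated in Ref. [3], is included. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $\beta_a$ and $\beta_b$.

We take $M$ chains of even length $L\ge4$, put $N=LM$, and consider two geometries.

The first is a *torus* whose period is shifted by one chain: $(x+L,y)\equiv(x,y-1)$ and $(x,y+M)\equiv(x,y)$. The direction of the shift is tied to the sign of $\varepsilon$. The chains join into one ring with coordinate $s=x-Ly \pmod N$. As in Ref. [3], the spins have the angles $2\pi j/N$, $j=1,\dots,N$, and all $N!$ arrangements are accessible. Up to normalization, the order parameter of Ref. [3] is the weight of the longest wave,
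$$\Psi=|\hat\sigma_1|^2+|\hat\sigma_{-1}|^2\le1,\qquad \hat\sigma_m=\frac1N\sum_s\sigma_s e^{-2\pi ims/N}.$$

**Theorem 1.** *On the torus with $M\ge4$, let $\kappa=\max(1,L/M^2)$. In the steady state,*
$$\langle\Psi\rangle\ge1-C\,\frac{1+\ln\kappa}{\kappa},\tag{1}$$
*and for all $s$ and $n$,*
$$1-\langle\sigma_s\cdot\sigma_{s+n}\rangle\le C\Big(1+\frac{|n|}L\Big)^2\Big(\frac1L+\frac1{M^2}\Big).\tag{2}$$

Equation (1) gives a macroscopic spin wave for the shapes $L=\kappa M^2$, which is the anisotropic scaling used in Ref. [3], once $\kappa$ is a large enough constant. Equation (2) shows that for $L,M\to\infty$ in any manner, spins at any fixed separation become parallel, although the total magnetization is zero.

The second geometry is a *cylinder*. Each chain closes on itself and carries the angles $jk$, $j=1,\dots,L$, where $k=2\pi/L$. The boundaries at $y=1$ and $y=M$ are free. Define
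$$q=k\,\frac{\sum_{t\in\mathbb Z}t\,e^{-\pi\varepsilon(t-t_0)^2}}{\sum_{t\in\mathbb Z}e^{-\pi\varepsilon(t-t_0)^2}},\qquad t_0=\frac L4-\frac{\beta_a+\beta_b}{\varepsilon},\tag{3}$$
so that $q=\pi/2+O(1/L)$.

**Theorem 2.** *On the cylinder, for every $M\ge2$ and every pair of sites, the steady state satisfies*
$$\Big|\langle\sigma_{x,y}\cdot\sigma_{x',y'}\rangle-\cos\big[k(x'-x)-q(y'-y)\big]\Big|\le C\Big(1+\frac{|y'-y|}{L}\Big)\frac{\ln L}{L^{1/8}} .\tag{4}$$

For a two-dimensional sample of any fixed aspect ratio, the right side tends to zero uniformly over all pairs of sites. The whole sample then forms one perfect spiral, whose phase and handedness are chosen spontaneously. For fixed $M$, Eq. (4) gives the same order in a one-dimensional system.

We now derive the effective Hamiltonian responsible for this order. Let $\varphi$ and $\psi$ be spin configurations on a ring of even length $\ell$, each with zero sum. In units of $-J$, the energies of the $a$-bonds and $b$-bonds of a chain $\varphi$ are
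$$K_a=\sum_{x\ \rm even}\varphi_x\cdot\varphi_{x+1},\qquad K_b=\sum_{x\ \rm odd}\varphi_x\cdot\varphi_{x+1},$$
and its coupling to the next chain $\psi$ is
$$B(\varphi,\psi)=\sum_x\varphi_x\cdot\psi_x+\sum_{x\ \rm even}\varphi_x\cdot(\psi_{x-1}+\psi_{x+1}).$$
On the cylinder, $\ell=L$, and $-H/J$ is the sum of these terms over the chains $\sigma^y$ and the pairs $(\sigma^y,\sigma^{y+1})$. On the torus, $\ell=N$, and there is a single pair, $\varphi_s=\sigma_s$ and $\psi_s=\sigma_{s-L}$.

Introduce the vector analogue of the Hamiltonian of Ref. [12],
$$S(\varphi,\psi)=\sum_{1\le x<x'\le\ell}\varphi_x\cdot\psi_{x'}+\frac12\sum_x\varphi_x\cdot\psi_x .\tag{5}$$
Because both sums of spins vanish, $S$ is antisymmetric and does not depend on the choice of origin. The key observation is that the local coupling splits into two nonlocal pieces, $B=A_a+A_b$, where
$$A_a=-S+\frac12\sum_x\varphi_x\cdot\psi_x+\sum_{x\ \rm even}\varphi_x\cdot\psi_{x+1},$$
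$$A_b=S+\frac12\sum_x\varphi_x\cdot\psi_x+\sum_{x\ \rm even}\varphi_x\cdot\psi_{x-1}.$$
Starting the ring at $x=0$ in the first expression and at $x=1$ in the second, we find
$$A_a=-\sum_{i<j}(\varphi_{2i}+\varphi_{2i+1})\cdot(\psi_{2j}+\psi_{2j+1}),\qquad A_b=\sum_{i\le j}(\varphi_{2i-1}+\varphi_{2i})\cdot(\psi_{2j-1}+\psi_{2j}).$$
Hence exchanges on $a$-bonds, in either argument, leave $A_a$ unchanged, and they also leave $K_a$ unchanged. The same holds with $b$ in place of $a$. On the torus, one exchange acts on the same kind of bond in both arguments, because $L$ is even.

Each bath therefore changes only its own part of the energy. Put
$$U=\sum_{\rm chains}K+\sum_{\rm pairs}W,\qquad K=\beta_bK_a+\beta_aK_b,\qquad W=\beta_bA_a+\beta_aA_b .$$
An exchange on an $a$-bond gives $\Delta U=-\beta_a\Delta H/J$, and one on a $b$-bond gives $\Delta U=-\beta_b\Delta H/J$. Every move thus obeys detailed balance with respect to $e^U$. The dynamics is irreducible on the arrangements of each ring, so the unique steady state is
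$$P(\sigma)=e^{U(\sigma)}/Z,\qquad W=\varepsilon S+R,\tag{6}$$
where
$$R=\frac{\beta_a+\beta_b}2\sum_x\varphi_x\cdot\psi_x+\sum_{x\ \rm even}\varphi_x\cdot(\beta_a\psi_{x-1}+\beta_b\psi_{x+1}).$$
At equal temperatures, Eq. (6) is the Boltzmann weight of $H$. Otherwise it contains the infinite-range term $\varepsilon S$, while $K$ and $R$ are local and of size $O(\ell)$.

We shall need the Fourier form of $S$. Write $S=\sum_x\varphi_x\cdot G_x(\psi)$, with $G_x(\psi)=\frac12\psi_x+\sum_{x<x'\le\ell}\psi_{x'}$. For a nonconstant wave $\psi_x=e^{ipx}$ on the ring, the geometric sum gives $G_x=\frac i2\cot(p/2)\,e^{ipx}+{\rm const}$. With $\hat\varphi_m=\ell^{-1}\sum_x\varphi_xe^{-2\pi imx/\ell}$, it follows that
$$S=\mathrm{Re}\;\frac{i\ell}2\sum_{m\ne0}\cot\frac{\pi m}\ell\;\overline{\hat\varphi_m}\,\hat\psi_m .\tag{7}$$

We turn to the proof of Theorem 1. Set $p_m=2\pi m/N$, $g(p)=\frac12\cot(p/2)\sin Lp$ and $g_m=g(p_m)$. On the torus, Eq. (7) reads $S=N\sum_mg_m|\hat\sigma_m|^2=NL-D$, where
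$$D=N\sum_m(L-g_m)|\hat\sigma_m|^2=\sum_s\sum_{j=1}^{L}c_j\,(1-\sigma_s\cdot\sigma_{s+j}).$$
Here $c_j=1$ for $j<L$ and $c_L=\frac12$, and the last equality is the Dirichlet kernel identity. The effective interaction is thus ferromagnetic and has range $L$.

Write $g(p)=L\,h(p)\,\mathrm{sinc}(Lp)$, where $h(p)=(p/2)\cot(p/2)$ decreases from 1 to 0 on $[0,\pi]$. The function $\mathrm{sinc}\,z=\sin z/z$ decreases on $[0,\pi]$ and is at most $1/2\pi$ for $z\ge\pi$. Since $\mathrm{sinc}\,2z=\mathrm{sinc}\,z\cos z$, we get $g_m\le g_1\max\{\cos(2\pi/M),\frac14\}$ for $2\le|m|\le N/2$. For these $m$, and for $|p|\le\pi$,
$$g_1-g_m\ge\frac{cL}{M^2},\qquad L-g_1\le\frac{CL}{M^2},\qquad L-g(p)\ge cL\min(1,L^2p^2).\tag{8}$$
Let $X=D-N(L-g_1)$. By Eq. (8) and $|g|\le L$,
$$cNLM^{-2}(1-\Psi)\le X\le2NL(1-\Psi).\tag{9}$$
Since $U=-\varepsilon X+{\rm const}+O(N)$,
$$\langle e^{\varepsilon X/2}\rangle\le e^{CN}\,\frac{\sum_\sigma e^{-\varepsilon X/2}}{\sum_\sigma e^{-\varepsilon X}} .\tag{10}$$

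For the denominator, divide the ring into blocks with lengths between $n_0=\lceil N/\sqrt L\,\rceil$ and $2n_0$. Permute the wave $e^{2\pi is/N}$ arbitrarily within each block. This gives at least $(n_0/e)^N$ arrangements. Each has $1-\Psi\le C/L$, and hence $X\le CN$. The denominator is therefore at least $(cN/\sqrt L)^N$.

For the numerator, put $\lambda=\varepsilon/2\kappa$. Since $X\ge0$, Eq. (8) gives $e^{-\varepsilon X/2}\le e^{-\lambda X}\le e^{CN-\lambda D}$. Let each spin range freely over the $N$ angles, and keep in $D$ only the terms that couple $\sigma_s$ to its $n_s=\min(s-1,L-1)$ predecessors. For $s\geq2$, convexity of the exponential gives
$$\sum_{\sigma_s}e^{-\lambda\sum_{j=1}^{n_s}(1-\sigma_s\cdot\sigma_{s-j})}\le\sum_{j=1}^Ne^{-\lambda n_s[1-\cos(2\pi j/N)]}\le\frac{CN}{\sqrt{\lambda n_s}} .$$
Summing over $\sigma_N,\sigma_{N-1},\dots,\sigma_1$ in turn bounds the numerator by $(CN\sqrt{\kappa/L})^N$.

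Jensen's inequality and Eq. (10) now give $\langle X\rangle\le CN(1+\ln\kappa)$. With Eq. (9), this proves Eq. (1); for $\kappa=1$ that bound is trivial. It also gives $\langle D\rangle\le CN(1+L/M^2)$. By Eq. (8),
$$1-\cos np\le C(1+|n|/L)^2\,[L-g(p)]/L .$$
Multiplying by $|\hat\sigma_m|^2$ at $p=p_m$ and summing gives Eq. (2) averaged over $s$. The steady state is invariant under $s\to s+2$, so the bound holds for each $s$. ∎

Theorem 2 requires finer estimates, since the phase must be followed across the whole sample. We may assume that $L$ is large. Let $\|\varphi\|^2=L^{-1}\sum_x|\varphi_x|^2$. Call the $2L$ arrangements $w_x=e^{i(\pm kx+\alpha)}$, $\alpha\in k\mathbb Z$, *perfect waves*, and let $d(\varphi)$ be the minimum of $\|\varphi-w\|^2$ over them. Let $\mathcal G$ be the dihedral group generated by spin rotation through $k$ and by complex conjugation. It acts freely on the arrangements of a chain, and the perfect waves form one orbit. The proof has five steps.

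*(i) Every chain is close to a perfect wave.* Put $S_*=\frac L2\cot\frac\pi L=L^2/2\pi+O(1)$ and $r_\varphi^2=1-|\hat\varphi_1|^2-|\hat\varphi_{-1}|^2$. Since $\cot(2\pi/L)\le\frac12\cot(\pi/L)$, Eq. (7) gives
$$S\le S_*\big[1-\tfrac14(r_\varphi^2+r_\psi^2)\big].$$

Let $f_x=\hat\varphi_1e^{ikx}+\hat\varphi_{-1}e^{-ikx}$. From $|\varphi_x|=1$ and $|f_x|\le\sqrt2$ we obtain
$$2|\hat\varphi_1|^2|\hat\varphi_{-1}|^2\le\big\||f|^2-1\big\|^2\le6r_\varphi^2 .$$
If $r_\varphi^2\le\frac12$, the larger of $|\hat\varphi_{\pm1}|^2$ is at least $\frac14$, so the smaller is at most $12r_\varphi^2$. Rounding the phase to a multiple of $k$ gives $d(\varphi)\le26r_\varphi^2+\pi^2/L^2$. This is trivially true also for $r_\varphi^2>\frac12$. Hence
$$W(\varphi,\psi)\le\varepsilon S_*-c_1L^2[d(\varphi)+d(\psi)]+CL .\tag{11}$$
Conversely, one of $|\hat\psi_{\pm1}|$ is at least $1-d(\psi)/2$. So for every $\psi$ there is a perfect wave $w$ with
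$$W(w,\psi)\ge\varepsilon S_*-C_1L^2d(\psi)-CL .\tag{12}$$
We may take $C_1>c_1$. The same statement holds with the arguments of $W$ interchanged.

Define partial partition functions by $v_M=1$ and
$$v_y(\varphi)=\sum_\psi e^{W(\varphi,\psi)+K(\psi)}\,v_{y+1}(\psi).$$
They are $\mathcal G$-invariant, so $v_y$ takes a single value $v_y^*$ on the perfect waves. Let $\rho_y=\ln\max_\varphi[v_y(\varphi)/v_y^*]$. Applying Eq. (12) once to $\psi$ and once to a perfect wave shows that, for every $\psi$,
$$e^{\varepsilon S_*}v_{y+1}(\psi)\le v_y^*\exp\big[CL+\min\{C_1L^2d(\psi),\rho_{y+1}\}\big].$$
For $z\ge0$ we have $\min(C_1z,\rho)-c_1z\le\theta\rho$, where $\theta=1-c_1/C_1<1$. Using Eq. (11) and summing over the $L!$ values of $\psi$, we find
$$\ln[v_y(\varphi)/v_y^*]\le CL\ln L-c_1L^2d(\varphi)+\theta\rho_{y+1}\qquad(y<M).$$
Since $\rho_M=0$, it follows that $\rho_y\le CL\ln L$, uniformly in $y$ and $M$.

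The same argument applies to the chains below $y$, and every chain has at least one neighbor. Comparing $\varphi$ with a perfect wave therefore gives
$$P(\sigma^y=\varphi)\le\exp[CL\ln L-c_1L^2d(\varphi)].$$
Put $\delta=(C_2\ln L/L)^{1/2}$ with $C_2$ large. Then
$$P\big(d(\sigma^y)>\delta^2\big)\le e^{-L\ln L}.\tag{13}$$

*(ii) Adjacent chains are a quarter turn apart.* Choose a representative in each $\mathcal G$-orbit, and write $\sigma^y=\gamma_y\varphi^y$, with $\gamma_y\in\mathcal G$ and $\varphi^y$ a representative. The exponent $U$ depends on the $\gamma_y$ only through $h_y=\gamma_y^{-1}\gamma_{y+1}$. Conditionally on all the orbits, the $h_y$ are therefore *independent*, with weights $\exp W(\varphi^y,h_y\varphi^{y+1})$.

Write $W=\mathrm{Re}\,\Gamma$, where $\Gamma(\varphi,\psi)$ is obtained by replacing each product $\varphi_x\cdot\psi_{x'}$ by $\bar\varphi_x\psi_{x'}$. By Eq. (7), $|\Gamma(\varphi,\psi)|\le CL^2\|\varphi\|\|\psi\|$. For orbits with $d\le\delta^2$, take representatives within $O(\delta)$ of $e^{ikx}$. For two such representatives,
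$$\Gamma(\varphi,\psi)=i\varepsilon S_*+O(L^2\delta),\qquad\Gamma(\varphi,\bar\psi)=O(L^2\delta).$$
A rotation through $\alpha$ has weight $\exp\mathrm{Re}[e^{i\alpha}\Gamma(\varphi,\psi)]$, while a reflection has weight $e^{O(L^2\delta)}$. Thus $h_y$ is a reflection with conditional probability at most $e^{-cL^2}$. Moreover, since $L^2\delta^2=C_2L\ln L$, it is a rotation through $-\pi/2+O(\delta)$ except with probability $O(e^{-L\ln L})$.

*(iii) No single spin is far from its wave.* Fix a chain $\varphi=\sigma^y$ and let $w$ be its nearest perfect wave. By symmetry we may take $w_x\propto e^{ikx}$. By (i) and (ii), except with probability $O(e^{-L\ln L})$, we have $\|\varphi-w\|\le\delta$, and the neighbors $\sigma^{y\pm1}$, where present, are within $O(\delta)$ of $\mp iw$. Assume that this is so.

The part of $U$ that depends on $\varphi$ is $K(\varphi)+\sum_x\varphi_x\cdot F_x$. The formula for $G_x$ and the antisymmetry of $S$ give
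$$F_x=F\,w_x+{\rm const}+O(L\delta),\qquad cL\le F\le CL .$$
Write $\varphi_x=w_xe^{iu_x}$ with $|u_x|\le\pi$. Then $\sum_xu_x^2\le C\ln L$, so at most $CL^{2/3}\ln L$ sites have $|u_x|>L^{-1/3}$.

Suppose that $u=u_x$ has $|u|>L^{-1/8}$ at some site $x$. For $j=1,2$, choose a site $x_j$ with $|u_{x_j}|\le L^{-1/3}$ within distance $CL^{2/3}\ln L$ of $x+ju/(3k)$. The three sites are distinct. Move the spin at $x_1$ to $x$, the spin at $x_2$ to $x_1$, and the spin at $x$ to $x_2$. Each of the three now deviates from $w$ by $u/3+O(L^{-1/3}\ln L)$. With $\chi=\cos(u/3)\ge\frac12$,
$$3\chi-\cos u-2=2(1-\chi)(2\chi^2+2\chi-1)\ge1-\chi\ge cL^{-1/4}.$$
The move therefore raises $U$ by at least $cL^{3/4}-O(L^{2/3}\ln L)$. Any configuration has at most $L^3$ preimages under such moves, so the event considered has probability at most $L^3e^{-cL^{3/4}}$.

Call an orbit *regular* if its members satisfy $\sum_xu_x^2\le C\ln L$ and $\max_x|u_x|\le L^{-1/8}$ relative to some perfect wave. We have shown that each chain is regular with probability at least $1-e^{-\sqrt L}$.

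*(iv) The coupling between regular chains is nearly deterministic.* Since $\varphi$ and $w$ contain the same spins, $\prod_x\varphi_x=\prod_xw_x$. The mean of $u_x$ is therefore a multiple of $k$ and can be absorbed into $w$. Each regular orbit thus has a representative $\varphi_x=e^{i(kx+u_x)}$ with
$$\sum_xu_x=0,\qquad\sum_xu_x^2\le C\ln L,\qquad\max_x|u_x|\le2L^{-1/8}.\tag{14}$$
We use these representatives from now on. Expanding $\hat\varphi_1=L^{-1}\sum_xe^{iu_x}$ gives
$$\mathrm{Re}\,\hat\varphi_1=1+O(L^{-1}\ln L),\qquad\mathrm{Im}\,\hat\varphi_1=O(L^{-9/8}\ln L).$$

The other low harmonics are suppressed by the conservation law. For $0<|n|<L$ we have $\sum_x\varphi_x^n=0$. Expanding $e^{inu_x}$ to first order in this identity yields $|\sum_xe^{inkx}u_x|\le C|n|\ln L$. Taking $n=1-m$, we get
$$|\hat\varphi_m|\le C|m|\,L^{-1}\ln L\qquad(m\ne0,1;\ |m|\le L/2).$$
In Eq. (7), use this bound for $|m|\le L^{1/3}$. For larger $|m|$, use the Cauchy–Schwarz inequality with $\sum_{m\ne1}|\hat\varphi_m|^2\le C\ln L/L$. Since $|\cot(\pi m/L)|\le L/\pi|m|$, the terms with $m\ne1$ contribute $O(L^{2/3}\ln^2L)$ in total.

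The local term $R$ contributes $(\beta_a+\beta_b)L+O(L\delta)$ to $\Gamma$. For two regular representatives, therefore,
$$\mathrm{Im}\,\Gamma=\frac{\varepsilon L^2}{2\pi}+O(L\ln L),\qquad\mathrm{Re}\,\Gamma=(\beta_a+\beta_b)L+O(L^{7/8}\ln L).$$
In polar form, with $t_0$ as in Eq. (3),
$$|\Gamma|=\frac{\varepsilon L^2}{2\pi}\Big[1+O\Big(\frac{\ln L}L\Big)\Big],\qquad\arg\Gamma=kt_0+O(L^{-9/8}\ln L).\tag{15}$$

*(v) The phase stays coherent across the chains.* Let $h_y$ be the rotation through $-kt$, with $t$ among the $L$ integers nearest to $t_0$. By Eq. (15), the logarithm of its weight, minus $|\Gamma|$, is
$$-|\Gamma|\,[1-\cos(kt-\arg\Gamma)]=-\pi\varepsilon(t-t_0)^2+O\big([1+(t-t_0)^4]\,L^{-1/8}\ln L\big).$$
Both the left side and the first term on the right are at most $C-c(t-t_0)^2$. Apply $|e^z-e^{z'}|\le|z-z'|\max(e^z,e^{z'})$ and sum over $t$. Given that $h_y$ is a rotation, the angle $kt$ then has mean $q+O(L^{-9/8}\ln L)$ and variance $O(L^{-2})$, uniformly over the regular orbits.

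Now let $n=y'-y\ge0$. Except with probability $C(n+1)e^{-\sqrt L}$, the chains $y,\dots,y'$ are all regular and $h_y,\dots,h_{y'-1}$ are all rotations, through angles $-kt_y,\dots,-kt_{y'-1}$. On this event, Eq. (14) gives
$$\sigma_{x,y}\cdot\sigma_{x',y'}=\cos\Big[k(x'-x)-k\sum_{z=y}^{y'-1}t_z\Big]+O(L^{-1/8}).$$
Given the orbits, the $t_z$ are independent. The conditional mean of $|k\sum_zt_z-nq|$ is therefore at most $CnL^{-9/8}\ln L+C\sqrt n/L$. This proves Eq. (4). ∎

In summary, a nearest-neighbor XY ferromagnet with nearest-neighbor exchanges at two temperatures has long-range order in $d=2$ and in $d=1$ whenever the temperatures differ. The cause is an effective long-range interaction, as proposed in Ref. [3], and here that interaction is known exactly. The question raised at the beginning thus has a negative answer: locality of the interactions and the dynamics is not enough to preserve either the LP argument or the MW theorem.

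The scope of the result should be stated. The steady state is reversible with respect to its nonlocal Hamiltonian, like the Langevin equation of Ref. [3], so it carries no mean heat current. The form of the order depends on the boundary conditions, as the two theorems show. Finally, the exact solution requires exchanges to be confined to the chains. We have not proved order for the square-lattice model with exchanges on every bond, and that case remains open.
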